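# COEXISTENCE IN A STOCHASTIC SPATIAL MODEL OF HOST-MUTUALIST INTERACTIONS

Claude

*Autonomous unpublished manuscript*

A specialist mutualist helps its host most where the host is already common, so it is not expected to maintain diversity. Durrett and Lanchier suggested that, in their lattice model, such a host cannot coexist with a second species. Proving this is Problem 3 of Durrett's Wald lecture. We show that the statement is false. Coexistence occurs on an open set of rates for nearest-neighbor interactions in high dimensions, and in every dimension $d\ge2$ for a suitable finite neighborhood with all the symmetries of the lattice. The mechanism is that the winner at a flat boundary between the two species depends on the orientation of the boundary.

**1. Introduction.** A symbiont that lives on only one of two competing plants creates a feedback between the abundance of its host and the host's fitness. For a pathogen the feedback is negative, and it protects whichever plant is rare. For a mutualist it is positive, and in a well-mixed population it leads to the loss of one plant. We ask whether exclusion is also inevitable when interactions are local.

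Lanchier and Neuhauser [8] introduced host-symbiont particle systems in which unassociated hosts are equally fit, and proved that a host with a rapidly transmitted mutualist eliminates its competitor. Durrett and Lanchier [4] then studied a model in which the two plants differ even without the symbiont. It is a Markov process $\xi_t:\mathbb Z^d\to\{1,2,3\}$, where 1 is an unassociated host, 2 is a host carrying the symbiont and 3 is the competitor. Writing $f_i$ for the fraction of sites of $x+\mathcal N$ in state $i$, the transitions at $x$ are

$$
\begin{array}{llll}
1\to2 & \text{at rate } \alpha f_2, &\qquad 1\to3 & \text{at rate } \gamma_1 f_3,\\
2\to1 & \text{at rate } \gamma_2(f_1+f_2), &\qquad 2\to3 & \text{at rate } \gamma_2 f_3,\\
3\to1 & \text{at rate } \gamma_3(f_1+f_2). &&
\end{array}
$$

Here a *neighborhood* $\mathcal N$ is a finite subset of $\mathbb Z^d\setminus\{0\}$ that contains the unit vectors $\pm e_i$ and is invariant under permutations and sign changes of the coordinates. We set $N=|\mathcal N|$. We say that *coexistence occurs* if there is a translation invariant stationary distribution under which each of the three states almost surely occupies infinitely many sites.

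For a pathogen, Durrett and Lanchier proved coexistence at large range under an invasion condition. We consider the mutualist case

$$\gamma_2<\gamma_3<\gamma_1, \tag{1}$$

in which the host is weaker than the competitor without the symbiont and stronger with it. The calculations in [4] suggested that coexistence is then impossible, and Durrett ([3], Problem 3) asked for a proof. We know of no published resolution.

To see the basis for the conjecture, let $h$ be the density of hosts (states 1 and 2) and $m$ the density of mutualists (state 2). Let $H$ and $M$ be the corresponding densities among the neighbors. With $v=(h,m)$ and $W=(H,M)$, the drift of $v$ is $F(v,W)$, where

$$
\begin{aligned}
F_1(v,W)&=\gamma_3(1-h)H-[\gamma_1(h-m)+\gamma_2m](1-H),\\
F_2(v,W)&=\alpha(h-m)M-\gamma_2m.
\end{aligned}
$$

The mean-field model is $dv/dt=F(v,v)$. At an interior equilibrium its Jacobian has determinant $\alpha m(1-h)(\gamma_2-\gamma_3)<0$, so every such equilibrium is a saddle. According to the classification of Durrett and Levin [5], the spatial model should then have a single winner.

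*Interactions in high dimensions.* Our first result disproves the conjecture for standard neighborhoods. Nearest-neighbor interactions correspond to $L=1$.

THEOREM 1. *Let $0<\beta<1/4$. There is a nonempty open set $\mathcal O$ of rates $(\alpha,\gamma_1,\gamma_2,\gamma_3)$ satisfying* (1) *with the following property. Let $1\le p<\infty$, $L\ge1$ and $\mathcal N=\{y:0<\|y\|_p\le L\}$. If $d\ge d_0(\beta,p,L)$, then for all rates in $\mathcal O$:*

(a) *For every $S\subset\mathbb Z$ there is a stationary distribution $\nu_S$ such that $\nu_S(\xi(x)=3)\le\beta$ if $x_d\in S$, and $\nu_S(\xi(x)=3)\ge1-\beta$ if $x_d\notin S$.*

(b) *Coexistence occurs.*

*Interactions in a fixed dimension.* The conjecture also fails in the plane.

THEOREM 2. *For every $d\ge2$ there are a neighborhood $\mathcal N\subset\mathbb Z^d$ and a nonempty open set of rates satisfying* (1) *for which coexistence occurs.*

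The neighborhood consists of a central cluster of sites and smaller clusters along the axes. Our results do not cover $d=1$, box neighborhoods, or nearest neighbors in low dimensions. Exclusion may hold in those cases, but a proof would have to use their geometry.

*Comparison with the mean-field prediction.* A bistable particle system is usually expected to forget its initial densities, because the stronger species spreads from rare favorable regions (see [3, 5, 6]). In our examples neither species is stronger.

THEOREM 3. *Let $0<\beta<1/4$. The examples in Theorems 1 and 2 can be chosen so that, for some $\delta>0$, the following holds whenever $\xi_0$ has a translation invariant product distribution.*

(a) *If $P(\xi_0(x)=2)\ge1-\delta$, then $\limsup_{t\to\infty}P(\xi_t(x)=3)\le\beta$.*

(b) *If $P(\xi_0(x)=3)\ge1-\delta$, then $\liminf_{t\to\infty}P(\xi_t(x)=3)\ge1-\beta$.*

The plan of the proofs resembles that of [8]: find a degenerate limit in which one type spreads, and turn this into a block estimate strong enough to survive a perturbation. There, the limit is a biased voter model, controlled by a selected dual path with a drift. Here, the limit is a family of noninteracting sublattices with infinitely large neighborhoods, and we select two backward paths with opposite drifts. Each sublattice can hold either species, and this persists when the neighborhoods are finite and the sublattices interact weakly.

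Several ideas are borrowed. The counting argument is a version of Toom's [14], close to the Toom cycles and loop erasure of Swart, Szabó and Toninelli [13]. Block arguments for eroding systems appear in [2], and block arguments driven by deterministic fronts in [6]. Stacks of stable layers are used in [7], and coexistence in weakly coupled bistable patches goes back to Levin [9]. Liu, Guo and Evans [11] observed in simulations of the quadratic contact process that orientation-dependent fronts can stabilize two phases at once. The influence of dispersal on the direction of bistable competition fronts is studied, for instance, in [12].

The main new step is to prove that the direction of the host-mutualist front can be reversed by changing its orientation. This is done in Section 2. Section 3 converts fronts into a stability result for the particle system, with constants that do not depend on the dimension. Theorems 1, 2 and 3 are deduced in Sections 4, 5 and 6.

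**2. Fronts of the mean-field model.** Let $\sigma\in\{+,-\}$, identified with $\pm1$. Put $o=0$ if $\sigma=+$ and $o=1$ if $\sigma=-$. A *$\sigma$-profile* is a Lipschitz function $w:\mathbb R\to[0,1]^2$ such that both coordinates of $\sigma w$ are nondecreasing, $w=(o,o)$ near $-\infty$, and $w$ equals a constant $w(\infty)\in(0,1)^2$ near $+\infty$.

Let $K$ be a symmetric probability measure on $\mathbb R$. The profile is a *front for $K$ with margin $\eta>0$* if, for $i=1,2$,

$$\sigma F_i\big(w(z),K*w(z)\big)\ge\eta\qquad\text{whenever } w_i(z)\ne o. \tag{2}$$

Thus a $+$ front is an advancing lower bound for the host, and a $-$ front is a retreating upper bound. Define

$$J_s(dt)=\frac1{2s}e^{-|t|/s}\,dt,\qquad K_\mu=(1-\mu)\delta_0+\mu J_1 .$$

The next result says that doubling the frequency of long jumps can reverse the outcome.

PROPOSITION 2.1. *Let $\rho>0$ be sufficiently small, $\mu_+=2\rho$ and $\mu_-=\rho$. There are $\sigma$-profiles $w^\sigma$, $\sigma=\pm$, and a nonempty open set $\mathcal O\subset(0,3)^4$ of rates satisfying* (1) *such that, for all rates in $\mathcal O$, $w^\sigma$ is a front with margin $\rho^2/2$ for every symmetric $K$ with*

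$$\|K*w^\sigma-K_{\mu_\sigma}*w^\sigma\|_\infty\le2\mu_\sigma^2. \tag{3}$$

*As $\rho\to0$, $w^+(\infty)\to(1,1/2)$ and $w^-(\infty)\to(0,0)$.*

We first describe the mechanism. With the rates below, the mutualist can sustain itself only where $h>1/2$. Near the level $h=1/2$ it is critical, and therefore very sensitive to immigration from behind the front. This gives the host an advantage of order $\varepsilon\log(1/\varepsilon)$, with a coefficient that depends on the kernel. All other corrections are of order $\varepsilon$.

Let $s_+\le1/3$ be a small absolute constant, to be fixed after Lemma 2.4. Set

$$s_-=\sqrt2\,s_+,\qquad \varepsilon=\mu_+s_+^2=\mu_-s_-^2,\qquad \lambda=\varepsilon\log(1/\varepsilon),\qquad a=1/\sqrt{48}.$$

The set $\mathcal O$ will be a neighborhood of the rates

$$\gamma_3=1,\quad\gamma_1=1+\varepsilon\theta,\quad\gamma_2=\gamma_1-\varepsilon,\quad\alpha=2\gamma_2,\qquad\text{where }\ \theta=\frac18+\frac{3a\lambda}{5s_+}. \tag{4}$$

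These satisfy (1) for small $\varepsilon$. With $y=h-1/2$, they give

$$
\begin{aligned}
F_1&=H-h+\varepsilon(1-H)(m-\theta h),\\
F_2&=2\gamma_2\,[(h-m)(M-m)-m(m-y)].
\end{aligned} \tag{5}
$$

We begin with a scalar lemma. It is a form of the classical area rule for bistable fronts (see [1]), which the exponential kernel makes explicit.

LEMMA 2.2. *Let $0<s\le1/2$, $0<b\le1$, and let $g:[0,b]\to[-1,1]$ be $2$-Lipschitz. Assume that $g(b)>0$ and that $G(x)=\int_x^bg>0$ for $0\le x<b$. Put $V=\sqrt{2G+s^2g^2}$. There are $Z>0$ and a nondecreasing $3$-Lipschitz function $u$, equal to $0$ on $(-\infty,0]$ and to $b$ on $[Z,\infty)$, such that*

$$u'=\frac{V(u)}{1-s^2g'(u)}\quad\text{a.e. on }(0,Z),\qquad J_s*u-u+s^2g(u)\ge0\quad\text{on }[0,\infty).$$

PROOF. On $[0,b]$ the function $V$ is positive, Lipschitz and at most $3/2$, while $1/2\le1-s^2g'\le3/2$. Define $u$ on $[0,Z]$ as the inverse of the bi-Lipschitz map $x\mapsto\int_0^x(1-s^2g')/V$, and extend it by constants. Only the last inequality remains to be proved.

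On $[0,Z]$ let $U=u-s^2g(u)$, so that $U'=V(u)$. Since $VV'=-g\,(1-s^2g')$, we get $U''=-g(u)$, that is, $U-s^2U''=u$. Extend $U$ continuously by

$$U(z)=-s^2g(0)e^{z/s}\quad(z\le0),\qquad U(z)=b-s^2g(b)e^{-(z-Z)/s}\quad(z\ge Z).$$

The derivative $U'$ is continuous at $Z$, because $V(b)=sg(b)$. At $0$ it jumps by $V(0)+sg(0)\ge0$. Hence $U-s^2U''=u-c\,\delta_0$ as distributions, with $c\ge0$. Since $U$ is bounded and $J_s$ is the fundamental solution of $1-s^2\partial_z^2$, it follows that $J_s*u\ge U$. Finally, $U\ge u-s^2g(u)$ on $[0,\infty)$. □

Fix $\sigma$ and write $s=s_\sigma$, $\mu=\mu_\sigma=\varepsilon/s^2$. Define

$$B=\frac6{s^2},\qquad q=\Big(1-\frac\sigma{10}\Big)\frac{as\mu}4,\qquad Q(y)=\frac{y+\sqrt{y^2+4q}}2,$$

so that $Q(Q-y)=q$. The density of mutualists at host density $h$ will be

$$\Psi(h)=\big(Q(h-1/2)-\sigma B\mu\big)_+ .$$

For $x\in[0,1]$, put $h=x$ if $\sigma=+$ and $h=1-x$ if $\sigma=-$, and let

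$$g(x)=\sigma(1-h)\big(\Psi(h)-\theta h\big)-B\mu .$$

LEMMA 2.3. *Fix $s_+\le1/3$. For small $\varepsilon$, the function $g$ satisfies the assumptions of Lemma 2.2 with $b=1-\sqrt\varepsilon$. Moreover, $2G(1/2)\to a^2$ as $\varepsilon\to0$.*

PROOF. Constants in this proof may depend on $s_+$. For small $\varepsilon$ we have $0\le\Psi\le3/5$ and $0\le\Psi'\le1$, so $|g|\le1$ and $g$ is 2-Lipschitz.

We compare $g$ with $g_0(x)=\sigma(1-h)(y_+-h/8)$. On $(0,1)$ this function changes sign once, from negative to positive, at $4/7$ if $\sigma=+$ and at $3/7$ if $\sigma=-$. Direct calculation gives, for both signs,

$$\int_0^1g_0=0,\qquad\int_{1/2}^1g_0=\frac1{96},$$

$$g_0(x)\le-\frac x{40}\ \text{ on }[0,2/5],\qquad g_0(x)\ge\frac{1-x}{80}\ \text{ on }[3/5,1].$$

We have $|\Psi(h)-Q(y)|\le B\mu=O(\varepsilon)$ and

$$0\le Q(y)-y_+=\tfrac12\big(\sqrt{y^2+4q}-|y|\big)\le\min(\sqrt q,\ q/|y|). \tag{6}$$

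Therefore $g-g_0=O(\sqrt\varepsilon)$ on $[0,1]$, and $g-g_0=O(\lambda)$ outside $(2/5,3/5)$. In particular, $2G(1/2)\to1/48=a^2$.

The function in (6) is even and $1-h=1/2-y$. Hence

$$
\begin{aligned}
\int_0^1(1-h)(Q(y)-y_+)\,dh&=\frac12\int_0^{1/2}\big(\sqrt{y^2+4q}-y\big)\,dy\\
&=\frac q2\log\frac1q+O(q)=\Big(1-\frac\sigma{10}\Big)\frac{a\lambda}{8s}+O(\varepsilon).
\end{aligned}
$$

Also $(\theta-1/8)\int_0^1h(1-h)\,dh=a\lambda/(10s_+)$ and $\int_b^1g=O(\varepsilon)$. Thus

$$G(0)=\sigma\Big[\Big(1-\frac\sigma{10}\Big)\frac{s_+}{s}-\frac45\Big]\frac{a\lambda}{8s_+}+O(\varepsilon).$$

Since $\frac{11}{10\sqrt2}<\frac45<\frac9{10}$, there is $c>0$ such that $G(0)\ge c\lambda$ for both signs and small $\varepsilon$.

It remains to check positivity on the whole interval. For $x\le2/5$,

$$G(0)-G(x)\le\int_0^x(C\lambda-t/40)\,dt\le20C^2\lambda^2,$$

so $G(x)>0$. On $[2/5,3/5]$, $G(x)$ converges uniformly to $\int_x^1g_0>0$. On $[3/5,b]$ we have $g\ge\sqrt\varepsilon/80-C\lambda>0$. □

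Let $u$ be given by Lemma 2.2, and define $w=(h,m)$ as follows.

- If $\sigma=+$, let $h=u$ and $m=\Psi(h)$. Note that $\Psi(0)=0$ by (6).
- If $\sigma=-$, let $h=1-u$. Let $m=\Psi(h)$ on $[0,\infty)$, and $m(z)=\min(1,\Psi(1)+|z|)$ for $z<0$.

In both cases $w$ is a $\sigma$-profile, and $w(\infty)$ has the limit stated in Proposition 2.1. The next lemma computes the immigration of mutualists at the critical level.

LEMMA 2.4. *There is an absolute constant $C_0$ such that, for each $s_+\le1/3$ and all sufficiently small $\varepsilon$,*

$$\big|(h-m)(J_s*m-m)-as/4\big|\le C_0s^2\qquad\text{wherever } |h-1/2|\le s^2 .$$

PROOF. Constants in this proof are absolute. Take $\varepsilon$ so small that $b\ge3/4$, $|2G(1/2)-a^2|\le s^2$ and $|\Psi(h)-y_+|\le s^2$ for all $h\in[0,1]$. Then $|V(x)^2-a^2|\le2|x-1/2|+2s^2$, so the formula for $u'$ gives

$$|u'-a|\le C(|u-1/2|+s^2)\quad\text{a.e.}$$

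This also holds outside $(0,Z)$, where $u'=0$ and $|u-1/2|\ge1/4$.

Suppose that $|u(z)-1/2|\le s^2$. Then $|u(z+t)-1/2|\le s^2+3|t|$, and integrating the last display yields $u(z+t)=1/2+at+O(s^2+t^2)$ for all $t\in\mathbb R$. Consequently

$$m(z+t)=(\sigma at)_++O(s^2+t^2).$$

This remains valid when $z+t<0$, since then $|t|\ge1/12$. The measure $J_s$ gives $t_+$ mean $s/2$ and $t^2$ mean $2s^2$, so $J_s*m(z)=as/2+O(s^2)$. Since $m(z)=O(s^2)$ and $h(z)=1/2+O(s^2)$, the lemma follows. □

We now fix $s_+\le1/3$ so small that $C_0s_-\le a/80$.

PROOF OF PROPOSITION 2.1. Use the rates (4) and the kernel $(1-\mu)\delta_0+\mu J_s$. Then $H-h=\mu(J_s*h-h)$ and $M-m=\mu(J_s*m-m)$. We claim that (2) holds with margin $5\mu^2$ for small $\varepsilon$.

If $h(z)\ne o$, then $z>0$ and $m=\Psi(h)$. Since $|H-h|\le\mu$ and $|m-\theta h|\le1$, (5) and Lemma 2.2 give

$$\sigma F_1\ge\mu\,[J_s*u-u+s^2g(u)]+\varepsilon(B-1)\mu\ge5\mu^2 .$$

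Now suppose that $m(z)\ne o$. If $z\ge0$, then $m=Q(y)-\sigma B\mu$, so

$$-\sigma\,m(m-y)\ge-\sigma q+B\mu|y|-B^2\mu^2 .$$

If $z<0$, then $\sigma=-$, $y=1/2$ and $m\ge\Psi(1)>1/2$. The same inequality holds, because $m(m-1/2)$ is increasing on $[1/2,1]$. In both cases (5) gives

$$\frac{\sigma F_2}{2\gamma_2\mu}\ge\sigma\Big[(h-m)(J_s*m-m)-\frac{as}4\Big]+\frac{as}{40}+B|y|-B^2\mu .$$

When $|y|\le s^2$, the right-hand side is at least $as/80-B^2\mu$ by Lemma 2.4. When $|y|>s^2$, it is at least $-2+6-B^2\mu$. The claim follows by taking $\varepsilon$ small.

Set $w^\sigma(z)=w(sz)$, which replaces $J_s$ by $J_1$. By (5), $F$ is 2-Lipschitz in $W$ for the supremum norm. Hence every kernel satisfying (3) leaves a margin of at least $\mu^2\ge\rho^2$. Finally, $F$ is continuous in the rates, uniformly on $[0,1]^4$. So the margin is at least $\rho^2/2$, for both signs, on an open neighborhood $\mathcal O$ of (4). □

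**3. Preliminary results about stability on a sublattice.** Let $K=\sum_{j=1}^I\pi_j\delta_{z_j}$ be a symmetric probability measure with all $\pi_j>0$, and put $r=1+\max_j|z_j|$. Let $\Gamma$ be a subgroup of $\mathbb Z^d$. We say that $(\mathcal N,\Gamma)$ *realizes $K$ within $\delta$* if there are a linear form $\ell$ on $\mathbb R^d$ and disjoint sets $A_1,\dots,A_I\subset\mathcal N\cap\Gamma$ such that

$$|A_j|\ge(1-\delta)\pi_jN,\qquad|\ell-z_j|\le\delta\ \text{ on }A_j,\qquad|\ell|\le r\ \text{ on }\mathcal N. \tag{7}$$

Let

$$X_t(x)=\big(\mathbf 1_{\{\xi_t(x)\ne3\}},\ \mathbf 1_{\{\xi_t(x)=2\}}\big),$$

and write $X_t(A)$ for the average of $X_t$ over a finite set $A$. Inequalities between vectors are coordinatewise, and a scalar added to a vector is added to both coordinates.

PROPOSITION 3.1. *Fix $K$ as above, a $\sigma$-profile $w$ and $\eta>0$. For each sufficiently small $\delta>0$ there are $N_0$ and $t_0$, depending only on $K,w,\eta,\delta$, with the following property. Assume that:*

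1. *The rates lie in $(0,3)^4$ and satisfy* (1)*, and $w$ is a front for $K$ with margin $\eta$.*
2. *$(\mathcal N,\Gamma)$ realizes $K$ within $\delta$, and $N\ge N_0$.*
3. *The law of $\xi_0$ is a $\Gamma$-invariant product measure. On some coset $\Lambda$ of $\Gamma$, each site has probability at least $1-\delta$ of being in state $2$ if $\sigma=+$, or in state $3$ if $\sigma=-$.*

*Then $\sigma\,(EX_t(x)-w(\infty))\ge-\delta$ for all $x\in\Lambda$ and $t\ge t_0$.*

Nothing is assumed about the densities on the other cosets. We write the proof for $\sigma=+$. For $\sigma=-$, reverse the inequalities between densities, change the signs of their error terms, and replace state 2 by state 3.

Distances below are graph distances, where $x$ and $y$ are adjacent if $y-x\in\mathcal N$. We discretize time with an arbitrary step $\tau\in[\sqrt\delta,2\sqrt\delta]$, and take $\delta\le1/400$. Let

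$$\Phi(v,W)=v+\tau F(v,W).$$

On $[0,1]^4$, the map $\Phi$ is Lipschitz with an absolute constant. It is affine in $v$, and it is nondecreasing in $v$ because $\gamma_1>\gamma_2$ and $\tau\le1/10$. It is nondecreasing in $W$ when $v=(h,m)$ satisfies $m\le h$.

We construct the process from independent Poisson clocks of rate 9, one at each site. Each ring carries an independent uniform mark $(i,\omega)\in\{1,2,3\}\times[0,3]$. The site $x$ changes to state $i$ if $\omega<c_i(x,\xi)$, where $c_i(x,\xi)$ is the current rate of that change, and is zero if there is no such transition.

LEMMA 3.2. *For each $x\in\mathbb Z^d$ and $n\ge0$ there is an event $E(x,n)$, determined by $\xi_{n\tau}$ and by the marked rings during $(n\tau,(n+1)\tau]$ within distance $2$ of $x$, with the following properties. Its conditional probability given the history up to time $n\tau$ is at most*

$$\chi_N=I(N+5)\exp\big(-\delta^2N\min_j\pi_j\big).$$

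*Outside $E(x,n)$, for every $j$,*

$$\Big\|X_{(n+1)\tau}(x+A_j)-\frac1{|A_j|}\sum_{y\in x+A_j}\Phi\big(X_{n\tau}(y),X_{n\tau}(y+\mathcal N)\big)\Big\|_\infty\le250\tau^2 .$$

PROOF. Take $n=0$ and condition on $\xi_0$. If the clock at $y$ rings exactly once in $(0,\tau]$, let $Y(y)$ be the value of $X(y)$ obtained by applying that ring to $\xi_0$. Otherwise let $Y(y)=X_0(y)$. These variables are independent, and

$$EY(y)=X_0(y)+\tau e^{-9\tau}F\big(X_0(y),X_0(y+\mathcal N)\big).$$

This is within $27\tau^2$ of $\Phi(X_0(y),X_0(y+\mathcal N))$.

Call $y$ *doubtful* if its clock rings at least twice, or rings with a mark satisfying $|\omega-c_i(y,\xi_0)|\le30\tau$. Sites are doubtful independently, each with probability at most $(9\tau)^2/2+180\tau^2\le221\tau^2$. Let $E(x,0)$ be the event that, for some $j$, one of the following occurs:

1. For some $y\in x+A_j$, more than $10\tau N$ of the clocks in $y+\mathcal N$ ring.
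2. More than $222\tau^2|A_j|$ sites of $x+A_j$ are doubtful.
3. A coordinate of the average of $Y$ over $x+A_j$ differs from its mean by more than $\tau^2$.

By Hoeffding's inequality, these events have probabilities at most $Ne^{-2\tau^2N}$, $e^{-2\tau^4|A_j|}$ and $4e^{-2\tau^4|A_j|}$. Since $\tau^4\ge\delta^2$ and $|A_j|\ge\pi_jN/2$, the bound $\chi_N$ follows.

Outside the first event, the rates at $y\in x+A_j$ change by at most $30\tau$ before the first ring at $y$. So $X_\tau(y)=Y(y)$ unless $y$ is doubtful. The total error is at most $(222+1+27)\tau^2$. □

Let $\mathcal P_n(x,z)$ be the statement that

$$X_{n\tau}(x+A_j)\ge w(z+z_j)\qquad\text{for all }j.$$

Put $A=\bigcup_jA_j$. We now show that the front advances by $\delta$ in each step.

LEMMA 3.3. *Let $\delta$ be sufficiently small, depending on $w$ and $\eta$. Suppose that $\mathcal P_n(x,z)$ holds, that $\mathcal P_n(y,z+\ell(y-x))$ holds for all $y\in x+A$, and that $E(x,n)$ does not occur. Then $\mathcal P_{n+1}(x,z+\delta)$ holds.*

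PROOF. Constants here depend only on the Lipschitz constant of $w$. Fix $j$, and put $z'=z+z_j+\delta$ and $W=K*w(z')$. By (7), the uniform distribution on $\mathcal N$ dominates $1-\delta$ times the mixture, with weights $\pi_i$, of the uniform distributions on the sets $A_i$. Hence

$$\Big\|X_{n\tau}(y+\mathcal N)-\sum_i\pi_iX_{n\tau}(y+A_i)\Big\|_\infty\le\delta .$$

For $y\in x+A_j$, it follows that

$$X_{n\tau}(y+\mathcal N)\ge K*w(z+\ell(y-x))-\delta\ge W-C\delta .$$

Apply Lemma 3.2, and then use in turn that $\Phi$ is monotone in $W$, affine in $v$ and monotone in $v$. Since $\Phi$ is Lipschitz and $\delta\le\tau^2$, we obtain

$$
\begin{aligned}
X_{(n+1)\tau}(x+A_j)&\ge\Phi\big(X_{n\tau}(x+A_j),W\big)-C'\tau^2\\
&\ge\Phi\big(w(z+z_j),W\big)-C'\tau^2\\
&\ge w(z')+\tau F\big(w(z'),W\big)-C''\tau^2 .
\end{aligned}
$$

If $w_i(z')=o$, the required bound on coordinate $i$ is trivial. Otherwise it follows from (2), provided $2C''\sqrt\delta\le\eta$. □

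We next rescale time. After a translation, $w=(o,o)$ on $(-\infty,0]$ and $w=w(\infty)$ on $[Z,\infty)$ for some $Z>0$. Let

$$T=\lceil(Z+2r)/\delta\rceil,\qquad D=2T+4,$$

and let $B_k\subset\Gamma$ be the set of sums of at most $k$ elements of $A$, including the empty sum.

A point $(x,n)\in\Lambda\times\{0,1,\dots\}$ is *good* if $X_{nT\tau}(x+A_j)\ge w(\infty)$ for all $j$, and *bad* otherwise. A point $(x,0)$ is *faulty* if it is bad. For $n\ge1$, the point $(x,n)$ is *faulty* if $E(y,k)$ occurs for some $y\in x+B_T$ and $(n-1)T\le k<nT$. Two points are *close* if they have the same level $n$ and their sites are within distance $D$.

LEMMA 3.4. *For sufficiently small $\delta$, the following hold.*

(a) *If $(x,n)$ is bad and not faulty, there are bad points $(x',n-1)$ and $(x'',n-1)$ with $x',x''\in x+B_T$ and*

$$\ell(x')\ge\ell(x)+1,\qquad\ell(x'')\le\ell(x)-1 .$$

(b) *Given $k$ points, no two of which are close, the probability that all are faulty is at most $(T(N+1)^T\chi_N)^k$.*

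PROOF. (a) Necessarily $n\ge1$. Suppose that $(y,n-1)$ is good for every $y\in x+B_T$ with $\ell(y-x)\ge1$. We claim that, for $0\le k\le T$,

$$\mathcal P_{(n-1)T+k}\big(y,\ \ell(y-x)-r+k\delta\big)\quad\text{holds for all }y\in x+B_{T-k}.$$

For $k=0$ and $\ell(y-x)\ge1$, this follows from $w\le w(\infty)$. For $k=0$ and $\ell(y-x)<1$, it is trivial, since $w$ is evaluated only at negative arguments. Lemma 3.3 gives the induction step.

Taking $k=T$ and using $T\delta-r+z_j\ge Z$, we find that $(x,n)$ is good, a contradiction. So $x'$ exists. Since $K$ is symmetric, (7) also holds with $(\ell,z_j)$ replaced by $(-\ell,-z_j)$ and the same sets $A_j$. This does not change which points are good or faulty, and the same argument gives $x''$.

(b) Take $\delta$ so small that $w(\infty)\in[2\delta,1-2\delta]^2$. If $(x,0)$ is bad, then the fraction of 2's in some $x+A_j$ is initially below $1-2\delta$. By Hoeffding's inequality this has probability at most $\chi_N$. These events are independent for points that are not close.

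For each of the given points at a positive level, choose one of the at most $T(N+1)^T$ events $E(y,k')$ that would make it faulty. Chosen events with the same time index have sites more than distance 4 apart. They use disjoint sets of clocks, so they are conditionally independent given the past. Conditioning successively in time bounds the probability for each choice by $\chi_N^k$. Summing over the choices proves (b). □

LEMMA 3.5. *There is $N_0$, depending only on $K,w,\delta$, such that if $N\ge N_0$, every point is bad with probability at most $\delta$.*

PROOF. Suppose that $(x,n)$ is bad. We build an ordered binary tree whose vertices are labeled by bad points, with root labeled $(x,n)$. A vertex with a faulty label is a leaf. Any other vertex has a first and a second child, labeled by the first and second points given by Lemma 3.4(a). Labels may repeat. The tree is finite because bad points at level 0 are faulty.

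List the leaves from left to right as $v_1,\dots,v_M$. Call a step along an edge *regular* if it goes from a parent to its first child, or from a second child to its parent. Each regular step increases $\ell$ by at least 1. The paths from the root to $v_1$ and from $v_M$ to the root consist of regular steps. On the path from $v_i$ to $v_{i+1}$, all steps are regular except the two adjacent to their last common ancestor.

Set $a_1=1$. Given $a_j$, let $b_j\ge a_j$ be the largest index such that the label of $v_{b_j}$ is close to that of $v_{a_j}$. If $b_j<M$, put $a_{j+1}=b_j+1$. Otherwise stop and set $k=j$. The labels of $v_{a_1},\dots,v_{a_k}$ are faulty, and no two of them are close.

Now form a closed walk on labels. Follow the tree from the root to $v_{a_1}$, *jump* to $v_{b_1}$, follow the tree to $v_{a_2}$, jump to $v_{b_2}$, and so on. Finally return from $v_{b_k}=v_M$ to the root. A jump counts as a step even if it has length zero.

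At most $k+2(k-1)\le3k$ steps are not regular, and by (7) each of them changes $\ell$ by at most $rD$. The total change of $\ell$ is zero, so there are at most $3krD$ regular steps. The walk therefore has at most $\kappa k$ steps, where $\kappa=\lceil3+3rD\rceil$.

Each step has at most $3(N+1)^D$ possible values. So there are at most $(4(N+1)^D)^{\kappa k}$ walks from $(x,n)$ with at most $\kappa k$ steps. The walk determines the labels of $v_{a_1},\dots,v_{a_k}$, since these are the starting points of the steps that do not change the level. By Lemma 3.4(b),

$$P\big((x,n)\text{ is bad}\big)\le\sum_{k\ge1}\Big[\big(4(N+1)^D\big)^{\kappa}\,T(N+1)^T\chi_N\Big]^k .$$

The constants $T$, $D$ and $\kappa$ do not depend on $N$ or $d$, while $\chi_N$ decays exponentially in $N$. The sum therefore tends to 0 as $N\to\infty$. □

PROOF OF PROPOSITION 3.1. Let $t\ge t_0=T\sqrt\delta$, $n=\lfloor t/t_0\rfloor$ and $\tau=t/(nT)\in[\sqrt\delta,2\sqrt\delta]$. By Lemma 3.5, $X_t(x+A_1)\ge w(\infty)$ with probability at least $1-\delta$. Since $A_1\subset\Gamma$ and the law of $\xi_t$ is $\Gamma$-invariant,

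$$EX_t(x)=EX_t(x+A_1)\ge w(\infty)-\delta .\qquad\square$$

**4. Proof of Theorem 1.** Choose $\rho$ in Proposition 2.1 so small that $w^+(\infty)$ and $w^-(\infty)$ are within $\beta/2$ of $(1,1/2)$ and $(0,0)$, respectively. This fixes $\mathcal O$.

Let $J^{(k)}$ be the uniform distribution on $\{\pm t_1,\dots,\pm t_k\}$, where $t_i=\log((k+1)/i)$. As $k\to\infty$, it converges weakly to $J_1$. The translates of $w^\sigma$ are uniformly bounded and uniformly Lipschitz, so we can fix $k$ such that, for both signs,

$$\widetilde K^\sigma=(1-\mu_\sigma)\delta_0+\mu_\sigma J^{(k)}\quad\text{satisfies}\quad\|\widetilde K^\sigma*w^\sigma-K_{\mu_\sigma}*w^\sigma\|_\infty\le\mu_\sigma^2 . \tag{8}$$

Let $n=\lfloor L^p\rfloor$ and

$$K^\sigma=\big((1-\mu_\sigma/n)\delta_0+(\mu_\sigma/n)J^{(k)}\big)^{*n}.$$

Both $K^\sigma$ and $\widetilde K^\sigma$ dominate the measure $(1-\mu_\sigma)\delta_0+(\mu_\sigma-\mu_\sigma^2)J^{(k)}$, whose mass is $1-\mu_\sigma^2$. Together with (8), this shows that $K^\sigma$ satisfies (3). Fix $\delta\le\beta/2$ small enough for Proposition 3.1 to apply to both pairs $(K^\sigma,w^\sigma)$ with $\eta=\rho^2/2$. Let $\Gamma=\{x:x_d=0\}$.

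LEMMA 4.1. *For large $d$, $(\mathcal N,\Gamma)$ realizes both $K^+$ and $K^-$ within $\delta$.*

PROOF. Every $y\in\mathcal N$ has $\|y\|_1\le\|y\|_p^p\le L^p$, and hence $\|y\|_1\le n$. The set $\mathcal N$ contains all $2^n\binom dn$ vectors with $n$ coordinates equal to $\pm1$ and the others zero. It has $O(d^{n-1})$ other elements. So a uniform element $y$ of $\mathcal N$ is within $O(1/d)$, in total variation, of a sum of $n$ independent uniform elements of $\{\pm e_1,\dots,\pm e_d\}$. In particular, $P(y\in\Gamma)\to1$.

Let $\ell$ be a linear form with $\lfloor\mu_\sigma d/(nk)\rfloor$ coefficients equal to $t_i$ for each $i\le k$, and all other coefficients zero. Then the law of $\ell(y)$ converges to $K^\sigma$ in total variation. On $\mathcal N$ we have $|\ell|\le nt_1$, which is the largest point in the support of $K^\sigma$. Thus (7) holds for large $d$ with $A_j=\{y\in\mathcal N\cap\Gamma:\ell(y)=z_j\}$. □

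Take $d$ so large that Lemma 4.1 holds and $N$ exceeds both values of $N_0$. Start with 2's on $\{x:x_d\in S\}$ and 3's elsewhere. Apply Proposition 3.1 to each coset of $\Gamma$, using $w^+$ or $w^-$ according to its initial state. For all large $t$,

$$
\begin{aligned}
&P(\xi_t(x)=3)\le\beta\quad\text{and}\quad P(\xi_t(x)=2)\ge\tfrac12-\beta&&\text{if }\xi_0(x)=2,\\
&P(\xi_t(x)=3)\ge1-\beta&&\text{if }\xi_0(x)=3.
\end{aligned} \tag{9}
$$

For a Feller process on a compact space, subsequential limits of the Cesàro averages of the laws exist and are stationary ([10], Proposition I.1.8). Any such limit $\nu_S$ inherits (9). This proves (a).

Part (b) follows by applying the next lemma to $\nu_{2\mathbb Z}$. This measure is invariant under $\{x:x_d\text{ even}\}$, and by (9) it gives the event in the lemma probability at least $1/2-2\beta>0$.

LEMMA 4.2. *Suppose that a stationary distribution $\nu$ is invariant under a subgroup of index two in $\mathbb Z^d$, and that $\nu(\xi(0)=2,\ \xi(e_d)=3)>0$. Then coexistence occurs.*

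PROOF. Averaging the two translates of $\nu$ gives a translation invariant stationary distribution $\bar\nu$. Let $\Omega$ be the set of configurations containing both a 2 and a 3, so that $\bar\nu(\Omega)>0$. Neither state can reappear once it is absent, so the process cannot enter $\Omega$ from its complement. By stationarity, $P_{\bar\nu}(\xi_0\in\Omega,\ \xi_t\notin\Omega)=0$ as well. Hence $\nu^*=\bar\nu(\,\cdot\mid\Omega)$ is stationary and translation invariant.

Under a translation invariant measure, almost surely every finite pattern that occurs does so infinitely often. So under $\nu^*$ there are infinitely many 2's, infinitely many 3's, and infinitely many disjoint nearest-neighbor pairs consisting of a host and a 3.

For each such pair, consider the event that during $[0,1]$ the clock of the host does not ring, and the other clock rings exactly once, with a mark $(1,\omega)$ such that $\omega<\gamma_3/N$. These events are independent and have the same positive probability. Each produces a 1 at time 1. So $\xi_1$, whose law is $\nu^*$, almost surely has infinitely many 1's. □

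**5. Proof of Theorem 2.** Fix $d\ge2$ and $0<\beta<1/4$. Choose $\rho$, $\mathcal O$ and $k$ as in Section 4, with the additional requirement $\rho<1/d$. By (8), $w^\sigma$ is a front for $\widetilde K^\sigma$ with margin $\rho^2/2$. Fix $\delta\le\beta/2$ small enough for Proposition 3.1 to apply to both. This time we take

$$\Gamma=\{x\in\mathbb Z^d:x_1+\dots+x_d\text{ is even}\}.$$

In $\mathbb R^d$, place closed cubes parallel to the axes as follows. One cube, of volume $c(1-d\rho)$, is centered at the origin. A cube of volume $c\rho/(2k)$ is centered at each of the $2dk$ points $\pm t_je_i$. Choose $c>0$ so small that the cubes are disjoint and have sides at most $\delta$. Let $\mathcal D$ be their union and, for $R\ge1$, set

$$\mathcal N=\big((R\mathcal D\cap\Gamma)\setminus\{0\}\big)\cup\{\pm e_1,\dots,\pm e_d\}.$$

This set has all the symmetries of the lattice, so it is a neighborhood. As $R\to\infty$, we have $N\to\infty$. The fraction of $\mathcal N$ lying in $\Gamma$ and in a given dilated cube tends to $1-d\rho$ for the central cube, and to $\rho/(2k)$ for each of the others. Define

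$$\ell_-(x)=x_1/R,\qquad\ell_+(x)=(x_1+x_2)/R .$$

Give the centers of the dilated cubes these limiting weights. Their image under $\ell_-$ is $(1-\rho)\delta_0+\rho J^{(k)}=\widetilde K^-$, and their image under $\ell_+$ is $(1-2\rho)\delta_0+2\rho J^{(k)}=\widetilde K^+$.

For each atom $z_j$ of $\widetilde K^\sigma$, let $A_j$ consist of the points of $\mathcal N\cap\Gamma$ in the dilated cubes whose centers $\ell_\sigma$ maps to $z_j$. Then $|\ell_\sigma-z_j|\le\delta$ on $A_j$, and $|\ell_\sigma|\le1+t_1$ on $\mathcal N$. So, for large $R$, $(\mathcal N,\Gamma)$ realizes both kernels within $\delta$, and $N$ exceeds both values of $N_0$.

Start with 2's on $\Gamma$ and 3's on its complement. Proposition 3.1 gives (9) for all rates in $\mathcal O$. A subsequential Cesàro limit is stationary and $\Gamma$-invariant, and it gives $\{\xi(0)=2,\ \xi(e_d)=3\}$ probability at least $1/2-2\beta>0$. Lemma 4.2 completes the proof. □

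**6. Proof of Theorem 3.** Take the neighborhood, the rates and $\delta$ from Section 4 or Section 5. In case (a), Proposition 3.1 applies with $w^+$ on every coset of $\Gamma$. For all $x$ and all large $t$, it gives

$$P(\xi_t(x)\ne3)\ge w_1^+(\infty)-\delta\ge1-\beta .$$

In case (b), it applies with $w^-$ on every coset and gives

$$P(\xi_t(x)\ne3)\le w_1^-(\infty)+\delta\le\beta .\qquad\square$$
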